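\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}_\rho}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title[An Elementary Proof of Isothermalisation]
{An Elementary Proof of Isothermalisation\\ for a Non-local Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the isothermalisation theorem of Chasseigne and Ferreira for the equation
$$\rho(x)u_t=J\ast u-u\ \text{ in }\R^N\times(0,\infty)\,.$$
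The theorem says that, for an integrable density $\rho$ and bounded data, $u(t)$ tends to the $\rho$-mean of the data. We deduce from the basic energy estimate that the temperature difference between any two points tends to zero, and then average over one of the points. The same argument covers non-integrable densities. It gives locally uniform convergence and needs no moment condition on $J$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large-time behaviour of the problem
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\rho(x)u_t=J\ast u-u,\quad&(x,t)\in\R^N\times(0,\infty),\\
u(x,0)=u_0(x),&x\in\R^N,
\end{array}\right.
\end{equation}
which describes the temperature $u$ of a medium of density $\rho$ whose points $x$ and $y$ exchange heat at the rate $J(x-y)$. Our standing assumptions are:
\begin{itemize}
\item $J$ is an even, continuous probability density on $\R^N$, $N\ge1$;
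\item $\rho$ is continuous and positive;
\item $u_0$ is continuous and $0\le u_0\le M$ for some constant $M$.
\end{itemize}
We write $\L^p(\rho)$ for $\L^p(\R^N,\rho\d x)$, and for integrable $\rho$ we set
$$\E(u_0):=\frac{\int_{\R^N}\rho\,u_0\d x}{\int_{\R^N}\rho\d x}\,.$$

For local diffusion in low dimension, the temperature of a medium of finite mass tends to $\E(u_0)$, see \cite{KR} and \cite{Eidus}. This is known as \emph{isothermalisation}. Chasseigne and Ferreira \cite{CF} proved that it occurs for \eqref{eq:main} in every dimension, for radial kernels with finite second moment. Their solution is a limit of Neumann problems in large balls. They extract weak-$*$ limits of $u(t)$, bound $u_t$ by a second energy identity, and deduce that the limits are stationary. A Liouville theorem, proved with the Fourier transform, shows that the limits are constant. Finally the constant is identified and the weak convergence is upgraded to strong convergence.

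Two general methods also apply to such questions: the spectral theorem, as in \cite{Simon} and \cite{KLVW}, and weak Poincar\'e inequalities \cite{RW}. Both are statements about semigroups in $\L^2(\rho)$. To use them for \eqref{eq:main} one has to choose a self-adjoint realisation of the unbounded operator $\rho^{-1}(J\ast u-u)$ and identify its semigroup with the limit of the Neumann problems. One must then find its kernel, or prove the inequality.

The proof given here needs no limit set, estimate of $u_t$ in $\L^2$, Liouville theorem, spectral theory or functional inequality. The basic energy estimate says that
$$J(x-y)\big(u(x,t)-u(y,t)\big)^2$$
is integrable in $(x,y,t)$. For bounded $x$ and $y$ this function is also uniformly continuous, so it tends to zero as $t\to\infty$. Hence $u(x,t)-u(y,t)\to0$, first when $J(x-y)>0$ and then, by the triangle inequality, for all $x$ and $y$. Integration against $\rho(y)\d y$ gives the theorem.

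The Neumann approximation and the energy identity are those of \cite{CF}, and we prove again all that we need about them. The principle that an integrable, uniformly continuous dissipation tends to zero is Barb\u{a}lat's lemma \cite{Barbalat}, a standard tool of control theory, see \cite{FW}. Combining dissipation, connectedness and a conserved average is also familiar from consensus problems; see \cite{HO} for related arguments with a continuum of agents. Our observation is that this reasoning applies point by point to \eqref{eq:main}, however fast $\rho$ decays, because the equicontinuity estimate which produces the solution is uniform in time.

\medskip
\noindent\textbf{Organisation and main results}

Section \ref{sect:prelim} fixes the notion of solution and records two facts about the kernel. In Section \ref{sect:ex.un} we construct solutions and discuss their uniqueness:

\begin{theorem}\label{thm:exist}
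Along a subsequence, the solutions of the Neumann problems \eqref{eq:neumann} converge locally uniformly to a classical solution $u$ of \eqref{eq:main}. It satisfies $0\le u\le M$ and, for all $t\ge0$,
\begin{equation}\label{eq:mass}
\int_{\R^N}\rho\,u(\cdot,t)\d x\le\int_{\R^N}\rho\,u_0\d x\,,\quad\text{with equality if }\rho\in\L^1(\R^N)\,.
\end{equation}
Any bounded classical solution $v$ of \eqref{eq:main} equals $u$ in each of these cases:
\begin{itemize}
\item[(i)] $J$ has finite second moment and $\rho(x)\ge\eta/(1+|x|^2)$ for some $\eta>0$;
\item[(ii)] $N\le2$ and $J$ is radial and compactly supported;
\item[(iii)] $\rho$ is integrable and $\int\rho\,v(\cdot,t)\d x=\int\rho\,u_0\d x$ for all $t\ge0$.
\end{itemize}
\end{theorem}

From now on $u$ denotes, as in \cite{CF}, any subsequential limit of the Neumann approximations. Section \ref{sect:asymp} contains the proof of the main theorem, which is \cite[Theorem 1.2]{CF} with fewer assumptions on $J$ and a stronger conclusion:

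\begin{theorem}\label{thm:isot}
If $\rho$ is integrable, then $u(\cdot,t)\to\E(u_0)$ locally uniformly as $t\to\infty$. For every $1\le p<\infty$ the convergence also holds in $\L^p_{\rm loc}(\R^N)$ and in $\L^p(\rho)$. In particular,
$$\lim_{t\to\infty}\int_{\R^N}|u(x,t)-\E(u_0)|\,\rho(x)\d x=0\,.$$
\end{theorem}

The same argument gives the companion result \cite[Theorem 1.3]{CF} for a medium of infinite mass:

\begin{theorem}\label{thm:zero}
If $\rho$ is not integrable and $u_0\in\L^1(\rho)$, then $u(\cdot,t)\to0$ as $t\to\infty$, locally uniformly and hence in $\L^p_{\rm loc}(\R^N)$ for every $1\le p<\infty$.
\end{theorem}

The proofs of these two theorems use only Section \ref{sect:prelim} and Subsection \ref{subsec:exist}. Uniqueness is a complement. Cases (i) and (ii) come from \cite{CF}. We add case (iii) because it shows that Theorem \ref{thm:isot} holds for every bounded solution which conserves the mass, however it was obtained. Unbounded data are not considered here.

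%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sect:prelim}

We work with classical solutions only.

\begin{definition}
A classical solution of \eqref{eq:main} is a function $u$ which satisfies \eqref{eq:main} at every point, with $u$, $u_t$ and $J\ast u$ continuous on $\R^N\times[0,\infty)$.
\end{definition}

The first fact about the kernel is that, for every bounded measurable $f$,
\begin{equation}\label{eq:conv}
|J\ast f(x)-J\ast f(x')|\le\|f\|_\infty\,\|J(\cdot+x-x')-J\|_{\L^1}\,.
\end{equation}
The last factor tends to zero with $x-x'$, since translations are continuous in $\L^1$. The second fact is that heat can travel between any two points in finitely many jumps:

\begin{lemma}\label{lem:chain}
Given $x,y\in\R^N$, there are points $x=x_0,x_1,\dots,x_m=y$ such that $J(x_i-x_{i-1})>0$ for $1\le i\le m$.
\end{lemma}

\begin{proof}
The kernel is positive on some ball, of centre $z$ and radius $r>0$. If $|x-y|<r$, the chain $x,\ y-z,\ y$ will do. In general, cut the segment $[x,y]$ into pieces shorter than $r$.
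\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence and uniqueness of bounded solutions}\label{sect:ex.un}

\subsection{Approximation by Neumann problems}\label{subsec:exist}

Let $B_n=\{|x|\le n\}$ and let $\chi_n$ be its indicator function. The approximate problem, posed for $x\in B_n$ and $t\ge0$, is
\begin{equation}\label{eq:neumann}
\rho(x)\,\partial_tu_n(x,t)=\int_{B_n}J(x-y)\big(u_n(y,t)-u_n(x,t)\big)\d y\,,\qquad u_n(x,0)=u_0(x)\,.
\end{equation}

\begin{lemma}\label{lem:neumann}
Problem \eqref{eq:neumann} has a unique solution $u_n\in\C^1([0,\infty);\C^0(B_n))$, and $0\le u_n\le M$. For every closed ball $K$, the functions $u_n$ with $n$ large have a common modulus of continuity on $K\times[0,\infty)$.
\end{lemma}

\begin{proof}
The equation reads $u_n'=A_nu_n$ for a bounded operator $A_n$ on $\C^0(B_n)$, so $u_n=\e^{tA_n}u_0$. If $c=\max_{B_n}1/\rho$, then $A_n+c$ preserves nonnegativity, and so does $\e^{tA_n}=\e^{-ct}\e^{t(A_n+c)}$. Since $\e^{tA_n}$ fixes the constants, we get $0\le u_n\le M$.

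It follows that $|\partial_tu_n|\le M/\rho$, which gives the modulus in $t$. For the modulus in $x$, write the equation as
$$\partial_tu_n+a_nu_n=b_n\,,\qquad a_n=\frac{J\ast\chi_n}{\rho}\,,\quad b_n=\frac{J\ast(\chi_nu_n)}{\rho}\,.$$
As $J\ast\chi_n\to1$ uniformly on $K$, there is $\alpha>0$ such that $K\subset B_n$ and $a_n\ge\alpha$ on $K$ for all large $n$. By \eqref{eq:conv}, the functions $u_0$, $a_n$ and $b_n(\cdot,t)$ share a modulus of continuity $\omega$ on $K$, independent of $n$ and $t$. For $x,x'\in K$, the difference $D(t)=u_n(x,t)-u_n(x',t)$ therefore satisfies
$$|D(0)|\le\omega(|x-x'|)\,,\qquad|D'+a_n(x)D|\le(1+M)\,\omega(|x-x'|)\,.$$
Integrating with the factor $\e^{a_n(x)t}$, we obtain
\[
|D(t)|\le\Big(1+\frac{1+M}{\alpha}\Big)\,\omega(|x-x'|)\quad\text{for all }t\ge0\,.\qedhere
\]
\end{proof}

We now let $n\to\infty$.

\begin{proposition}\label{prop:limit}
Every subsequence of $(u_n)$ has a further subsequence which converges locally uniformly in $\R^N\times[0,\infty)$. Any limit $u$ is a classical solution of \eqref{eq:main} with $0\le u\le M$, and is uniformly continuous on $K\times[0,\infty)$ for every ball $K$. It satisfies \eqref{eq:mass} and
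\begin{equation}\label{eq:energy}
\int_0^\infty\!\!\iint_{\R^N\times\R^N}J(x-y)\big(u(x,t)-u(y,t)\big)^2\d x\d y\d t\le\int_{\R^N}\rho\,u_0^2\d x\,.
\end{equation}
\end{proposition}

\begin{proof}
The convergence, the bounds and the uniform continuity follow from Lemma \ref{lem:neumann} and the Arzel\`a--Ascoli theorem. Integrating \eqref{eq:neumann} in time, we get by dominated convergence
$$\rho(x)\big(u(x,t)-u_0(x)\big)=\int_0^t(J\ast u-u)(x,s)\d s\,.$$
The integrand is continuous in $(x,s)$, so $u$ is a classical solution.

Next multiply \eqref{eq:neumann} by $1$ and by $2u_n$, and integrate over $B_n$. Since $J$ is even, exchanging $x$ and $y$ gives
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\int_{B_n}\rho\,u_n\d x&=0\,,\\
\frac{\mathrm{d}}{\mathrm{d}t}\int_{B_n}\rho\,u_n^2\d x&=-\iint_{B_n\times B_n}J(x-y)\big(u_n(x,t)-u_n(y,t)\big)^2\d x\d y\,.
\end{align*}
After integration in time, Fatou's lemma yields the inequalities \eqref{eq:mass} and \eqref{eq:energy}. If $\rho$ is integrable, then $M\rho$ dominates $\rho\chi_nu_n$, so equality holds in \eqref{eq:mass}.
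\end{proof}

\subsection{Uniqueness}\label{subsec:unique}

Nothing in this subsection is used in Section \ref{sect:asymp}. For case (iii) we need a form of the Choquet--Deny theorem \cite{CD}. We recall a known short proof, see \cite{Raugi}.

\begin{lemma}\label{lem:CD}
Write $Pf=J\ast f$. If $f$ is bounded and continuous and $f\le Pf$, then $P^kf\to\sup f$ pointwise as $k\to\infty$.
\end{lemma}

\begin{proof}
The sequence $P^kf$ increases to a function $h$ with $f\le h\le\sup f$ and $Ph=h$. By \eqref{eq:conv}, $h$ is continuous, and it suffices to show that it is constant. Set
$$g(x):=\int_{\R^N}J(z)\big(h(x-z)-h(x)\big)^2\d z=P(h^2)(x)-h^2(x)\,.$$
Each function $h(\cdot-z)-h$ is fixed by $P$, so Jensen's inequality gives $g\le Pg$. Hence $kg\le\sum_{j=0}^{k-1}P^jg=P^k(h^2)-h^2\le\|h\|_\infty^2$ for all $k$, and $g=0$. Thus $h(x)=h(y)$ whenever $J(x-y)>0$, and Lemma \ref{lem:chain} applies.
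\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Proposition \ref{prop:limit}, only uniqueness remains. For $\lambda>0$, the bounded continuous function $w(x)=\int_0^\infty\e^{-\lambda t}(u-v)(x,t)\d t$ satisfies
\begin{equation}\label{eq:laplace}
(1+\lambda\rho)\,w=J\ast w\,.
\end{equation}
As the Laplace transform is injective, it is enough to prove that $w=0$ for all large $\lambda$.

In cases (i) and (ii) we use the barriers of \cite{CF}. In case (i) let $\psi=1+|x|^2$, so that $J\ast\psi-\psi$ is constant. In case (ii) let $\psi=1+|x|$ if $N=1$, and $\psi=1+(\ln|x|)_+$ if $N=2$. Then $J\ast\psi-\psi$ is continuous, and compactly supported by the mean value property. In both cases $J\ast\psi\le(1+\lambda\rho)\psi$ for large $\lambda$. For $\delta>0$, the function $\zeta=|w|-\delta\psi$ then satisfies $(1+\lambda\rho)\zeta\le J\ast\zeta$ and tends to $-\infty$ at infinity. Evaluating at a maximum point gives $\max\zeta\le0$. Letting $\delta\to0$, we get $w=0$.

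In case (iii), \eqref{eq:laplace} shows that the positive and negative parts of $w$ satisfy $w_\pm\le J\ast w_\pm$. By Lemma \ref{lem:CD},
$$\sup w_++\sup w_-=\lim_{k\to\infty}P^k|w|\le\sup|w|=\max\{\sup w_+,\sup w_-\}\,.$$
So one of $w_+$, $w_-$ vanishes identically. Since $u$ and $v$ have the same mass, $\int\rho\,w\d x=0$, and therefore $w=0$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{CF}, equality in \eqref{eq:mass} is stated in Theorem 1.1 for every $\rho$, but is proved only for integrable $\rho$. Some restriction is necessary. Let $N=3$, let $J$ be radial and compactly supported, and put $\rho=(1+|x|^2)^{-5/4}$ and $\varphi=(1+|x|^2)^{-1/4}$. Then $\Delta\varphi\le-\rho/4$, and taking spherical means gives $J\ast\varphi-\varphi\le-c\rho$ for some $c>0$. Suppose that a bounded classical solution $v\ge0$ has constant mass $m\in(0,\infty)$. Test the equation with $\varphi_R=\varphi\,\theta(\cdot/R)$, where $\theta\in\C_c^\infty(\R^3)$ equals $1$ near the origin. Taylor's formula gives $|J\ast\varphi_R-\varphi_R|\le C\rho$ uniformly in $R\ge1$, so we may let $R\to\infty$ and obtain
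$$0\le\int\rho\,\varphi\,v(\cdot,t)\d x\le\int\rho\,\varphi\,u_0\d x-cmt\,.$$
This is impossible for large $t$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic behaviour for bounded solutions}\label{sect:asymp}

Let $u$ be given by Proposition \ref{prop:limit}. In both Theorems \ref{thm:isot} and \ref{thm:zero} we have $\int\rho\,u_0^2\le M\int\rho\,u_0<\infty$, so the integral in \eqref{eq:energy} is finite.

\subsection{Temperature differences}

\begin{lemma}\label{lem:diff}
If $u_0\in\L^2(\rho)$, then $u(x,t)-u(y,t)\to0$ as $t\to\infty$, for all $x,y\in\R^N$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:chain} and the triangle inequality, we may assume that $J(x-y)>0$. Suppose that $|u(x,t_k)-u(y,t_k)|\ge2\varepsilon>0$ along a sequence $t_k\to\infty$. By the continuity of $J$ and the uniform continuity of $u$ in Proposition \ref{prop:limit}, there is $\delta>0$, independent of $k$, such that
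$$J(x'-y')\big(u(x',t)-u(y',t)\big)^2\ge\tfrac12J(x-y)\,\varepsilon^2$$
whenever $|x'-x|<\delta$, $|y'-y|<\delta$ and $t\in\bigcup_k[t_k,t_k+\delta]$. This set of triples $(x',y',t)$ has infinite measure, which contradicts \eqref{eq:energy}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:isot} and \ref{thm:zero}}

It remains to average over $y$.

\begin{proof}[Proof of Theorem \ref{thm:isot}]
Since the mass is conserved, for every $x$ we have
$$\big(u(x,t)-\E(u_0)\big)\int_{\R^N}\rho(y)\d y=\int_{\R^N}\big(u(x,t)-u(y,t)\big)\rho(y)\d y\,.$$
The last integrand is dominated by $M\rho$ and tends to zero by Lemma \ref{lem:diff}. Hence $u(x,t)\to\E(u_0)$ for every $x$. The convergence is locally uniform because the functions $u(\cdot,t)$ are equicontinuous on balls. It holds in $\L^p_{\rm loc}(\R^N)$ and in $\L^p(\rho)$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
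For every $x$ and every ball $K$, inequality \eqref{eq:mass} gives
$$u(x,t)\int_K\rho(y)\d y\le\int_{\R^N}\rho\,u_0\d y+\int_K\big(u(x,t)-u(y,t)\big)\rho(y)\d y\,.$$
The last term tends to zero by Lemma \ref{lem:diff} and dominated convergence, so
$$0\le\limsup_{t\to\infty}u(x,t)\le\frac{\int_{\R^N}\rho\,u_0\d y}{\int_K\rho\d y}\,.$$
As $K$ increases to $\R^N$, the denominator tends to infinity. Thus $u(x,t)\to0$ for every $x$, and equicontinuity again makes the convergence locally uniform.
\end{proof}

\end{document}
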